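# Betti numbers of the Frobenius powers of the maximal ideal over general plane curves of every degree and characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the graded Betti numbers of all Frobenius powers of the homogeneous maximal ideal over a very general hypersurface in three variables, with no restriction on the degree or the characteristic. In every case they stabilize up to a shift. The proof smooths a union of lines at prescribed rates. We also obtain the Hilbert–Kunz function, the socle and the regularity, and we show that "very general" cannot be weakened to "general". Finally, we extend the leading terms of the regularity and of the Hilbert–Kunz function to any number of variables, for infinitely many degrees.

## Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $R=k[x,y,z]/(f)$, where $f$ is a form of degree $d\ge2$. Write $\mathfrak m=(x,y,z)$ and $q=p^e$ with $e\geq 1$. The minimal free resolution of $R/\mathfrak m^{[q]}$ is eventually periodic. Kustin and Ulrich [KU09] noticed that such tails tend to repeat as $q$ grows, and Kustin, Rahmati and Vraciu [KRV12] worked this out for diagonal hypersurfaces.

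Miller, Rahmati and R.G. [MRR] introduced an open condition on $f$, called *link-$q$-compressed*. They found the resolution under this condition when $p$ and $d$ have opposite parity and $q\geq d+3$. Camphire [Cam23] proved that $(xy-z^2)^{d/2}$ satisfies the condition when $d$ is even and $p>d$. Together these results give [MRR, Theorem A]: the graded Betti numbers stabilize for very general $f$, provided that $p$ is odd, $d$ is even and $p>d$.

We remove all three hypotheses.

**Theorem A.** *Let $p$ be any prime, let $d\ge2$, and let $f$ be a very general form of degree $d$. For every $q\ge d-2$, set $b=\lfloor(3q+d-1)/2\rfloor$. The minimal graded free resolution of $R/\mathfrak m^{[q]}$ over $R$ is*
$$\cdots\xrightarrow{\psi}F_3(-d)\xrightarrow{\phi}F_2(-d)\xrightarrow{\psi}F_3\xrightarrow{\phi}F_2\to R(-q)^3\to R,\tag{$*$}$$
*where $\phi$ lifts to an alternating matrix over $k[x,y,z]$ whose Pfaffian is a unit times $f$, and the modules are as follows.*

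| | $F_2$ | $F_3$ |
|---|---|---|
| $p+d$ odd | $R(-b)^{2d}$ | $R(-b-1)^{2d}$ |
| $p$ and $d$ odd | $R(-b)^d\oplus R(-b-1)$ | $R(-b-1)\oplus R(-b-2)^d$ |
| $p$ and $d$ even | $R(-b)^d$ | $R(-b-2)^d$ |

*There are exactly two exceptions.*

1. *If $p=d=2$, the resolution stops at $F_2=R(-b)^2$.*
2. *If $p=2$, $d=3$ and $q\ge4$, then $F_2=R(-b+1)\oplus R(-b)^3$ and $F_3=R(-b-1)^3\oplus R(-b-2)$.*

*In particular, for $q_1>q_0\ge d-2$, with $q_0\ge4$ if $(p,d)=(2,3)$, the graded Betti numbers in homological degrees at least two agree up to a shift by $\frac32(q_1-q_0)$.*

The bound $q\geq d-2$ is sharp. Theorem 4.3 gives the Betti numbers for the remaining powers, so every triple $(p,d,q)$ is covered.

The next result settles the existence of link-$q$-compressed forms in three variables.

**Theorem B.** *A general form of degree $d\ge2$ is link-$q$-compressed unless $p=2$, $d=3$ and $q\ge4$, in which case no form is. Outside that case, the following hold for general $f$.*

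1. *For $q\ge d-2$, the Hilbert–Kunz function is*
$$HK(q)=\begin{cases}\frac34dq^2-\frac1{12}(d^3-d)&\text{if $p+d$ is odd,}\\[2pt] \frac34dq^2-\frac1{12}(d^3-4d)&\text{if $p+d$ is even.}\end{cases}$$
2. *For $q>d$, the socle of $R/\mathfrak m^{[q]}$ is $k(-b+2)^{2d}$, $\;k(-b+1)^d\oplus k(-b+2)$ or $k(-b+1)^d$, according to the three rows of the table. Hence $\operatorname{reg}(R/\mathfrak m^{[q]})=\lfloor(3q+d-4)/2\rfloor$.*

Thus the lower bound of Buchweitz and Chen [BC97, Theorem 2] for the Hilbert–Kunz function is attained outside that one case. They obtained the leading term $\frac34d$ in every degree. The full function for $d\le3$ is in [BC97] and [Mon97], and the exceptional behavior of cubics in characteristic two is due to Monsky. When $p+d$ is even, [MRR, Theorem D] bounds the socle in degree $b-2$ by $3d$. For general $f$ its dimension turns out to be $0$ or $1$.

For a single $q$, a Zariski open set of forms suffices in Theorem A. For all $q$ at once it does not, already in the range treated in [MRR].

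**Theorem C.** *Let $p$ be odd and let $d\ge4$ be even. For every $q_0$, the forms of degree $d$ that fail to be link-$q$-compressed for some $q\ge q_0$ are Zariski dense.*

In more variables we prove less. Buchweitz and Chen showed that a hypersurface of degree $d$ in $n$ variables has Hilbert–Kunz multiplicity at least $d\beta_n$, where $\beta_n=\frac1\pi\int_{-\infty}^\infty(\sin t/t)^n\,dt$. They showed that this value is attained for $n=3,4$.

**Theorem D.** *Let $R=k[x_1,\dots,x_n]/(f)$ with $n\ge3$ and $\deg f=d$.*

1. *If $n=4$ and $d$ is even, a general $f$ is link-$q$-compressed.*
2. *Suppose that $d$ is a multiple of $(n-2)!$ if $n$ is even, and of $2^{n-2}(n-2)!$ if $n$ is odd. For very general $f$ one has $\operatorname{reg}(R/\mathfrak m^{[q]})=\frac n2q+O(1)$ and $e_{HK}(R)=d\beta_n$.*

We do not know whether general forms of large degree are link-$q$-compressed when $n\geq 5$.

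The idea behind Theorem A is the following. On a line, the syzygy bundle of $x^q,y^q,z^q$ is $\mathcal O(-q)\oplus\mathcal O(-2q)$, which is badly unbalanced. When a union of $d$ lines is smoothed, degree can be moved from one summand to the other across each node, by an amount that depends on the rate at which the node is smoothed. Balancing all the lines amounts to finding a regular multigraph on $d$ vertices. One exists except when $p=2$ and $d\equiv3\pmod4$, and there a residue computation finishes the proof for $d>3$.

The estimate we use at a node is the standard one behind the specialization of divisors to graphs [Bak08]. Degenerations and modifications of the restricted tangent bundle were used by Farkas and Larson [FL] to prove strong semistability on Brill–Noether curves.

Section 1 reduces Theorem A to two bounds on syzygies. Section 2 constructs the smoothing, and Section 3 proves the bounds. Theorems A, B and C are proved in Section 4, and Theorem D in Section 5. Section 6 contains examples.

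*General* means in a nonempty Zariski open set, and *very general* means in a countable intersection of such sets. The open sets in question are defined over $\mathbb F_p$, so a form whose coefficients are algebraically independent over $\mathbb F_p$ is very general.

## 1. The syzygy module

Set $P=k[x,y,z]$, and write $\mathfrak m$ also for its homogeneous maximal ideal. Put
$$M=\ker\big(R(-q)^3\xrightarrow{[x^q\ y^q\ z^q]}R\big),\qquad J=(\mathfrak m^{[q]}:_Pf),\qquad s=3(q-1)-d,$$
and let $b$ be as in Theorem A.

By [MRR, Lemma 2.5], $f$ is link-$q$-compressed if and only if $J_i=(\mathfrak m^{[q]})_i$ for all $i\le s/2$. We take this as the definition; it is vacuous if $s<0$. In $n$ variables one uses $s=n(q-1)-d$. By Gorenstein duality, the condition says that multiplication by $f$ on $P/\mathfrak m^{[q]}$ has maximal rank in each degree.

Let $\mathrm{Kos}\subseteq M$ be generated by the three Koszul relations, which have degree $2q$. Computing $\operatorname{Tor}_1^P(R,P/\mathfrak m^{[q]})$ in two ways gives
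$$M/\mathrm{Kos}\cong(J/\mathfrak m^{[q]})(-d).\tag{1}$$
If $q\ge d-2$, then $b\le2q$. In that range $f$ is therefore link-$q$-compressed if and only if $M_{b-1}=0$.

The Pfaffian presentation in the next lemma is well known; see [HK87], [Bea00] and [MRR, Section 5]. We include a proof that is valid in characteristic two.

**1.1 Lemma.** *Assume that the curve $X=V(f)$ is smooth.*

(a) *For all $j$, one has $\dim M_j-\dim M_{3q+d-3-j}=d(2j-3q-d+3)$.*

(b) *There is a minimal graded $P$-free resolution*
$$0\to G^*(-3q-d)\xrightarrow{\phi}G\to M\to0$$
*with $\phi$ alternating and $\operatorname{Pf}\phi$ a unit times $f$. In particular, $G$ has even rank.*

(c) *The complex $(*)$ with $F_2=G\otimes R$, $F_3=F_2^*(-3q-d)$ and $\psi=f\phi^{-1}$ resolves $R/\mathfrak m^{[q]}$. It is minimal if $M_q=0$ and the degrees of any two distinct basis elements of $G$ add up to more than $3q$.*

*Proof.* We have $M=\bigoplus_jH^0(X,\mathcal S(j))$, where $\mathcal S$ is a bundle of rank two with determinant $\mathcal O_X(-3q)$. Thus $\mathcal S^\vee\cong\mathcal S(3q)$, and (a) follows from Riemann–Roch and Serre duality.

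The module $M$ is maximal Cohen–Macaulay of rank two. So it has a minimal resolution $\phi_0\colon G'\to G$ over $P$, and $\det\phi_0$ is a unit times $f^2$. The alternating pairing on $\mathcal S$ induces an isomorphism $M\cong\operatorname{Hom}_R(M,R)(-3q)$. Lift the pairing to an alternating map $\psi\colon G\to G^*(-3q)$. Then $\psi\phi_0=f\chi$ for some $\chi\colon G'\to G^*(-3q-d)$, and
$$\phi_0^T\psi=-f\chi^T,\qquad \phi_0^T\chi=-\chi^T\phi_0.$$

Hence $(\chi,-\chi^T)$ is a morphism from $\phi_0$ to $\phi_0^T$. The latter is a minimal resolution of
$$\operatorname{Ext}^1_P(M,P)(-3q-d)\cong\operatorname{Hom}_R(M,R)(-3q),$$
where the identification is induced by $f(\phi_0^T)^{-1}$. Since $f(\phi_0^T)^{-1}(-\chi^T)=\psi$, our morphism lifts the isomorphism given by the pairing. By minimality, $\chi$ is invertible. The matrix $\phi=\phi_0\chi^{-1}=f\psi^{-1}$ is alternating, which proves (b).

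The pair $(\phi,\psi)$ is a matrix factorization of $f$, so it gives the periodic resolution of $M$ over $R$ [Eis80]. The diagonal entries of $\psi$ vanish, and the entry indexed by basis elements of degrees $j,j'$ has degree $j+j'-3q$. This proves (c). ∎

**1.2 Proposition.** *Assume that $X$ is smooth, and let $G$ be as in Lemma 1.1.*

(a) *If $q+d$ is odd and $M_{b-1}=0$, then $G=P(-b)^{2d}$.*

(b) *If $q+d$ is odd, $d=3$ and $\dim M_{b-1}=1$, then $G=P(-b+1)\oplus P(-b)^3$.*

(c) *If $q+d$ is even and $\gamma=\dim\ker(M_b\otimes P_1\to M_{b+1})$ is at most $1$, then $G=P(-b)^d\oplus P(-b-1)^\gamma$ and $\gamma\equiv d\pmod 2$.*

*Proof.* By Lemma 1.1(b), minimal generators of degree $j$ correspond to minimal relations of degree $3q+d-j$. Also, if $0\ne\sigma\in M$, then $x\sigma,y\sigma,z\sigma$ are linearly independent.

In (a) and (b) we have $3q+d=2b+1$ and $M_{b-2}=0$, so $\dim M_b=2d$ by Lemma 1.1(a). In both cases there is no relation of degree at most $b$, and hence no generator of degree greater than $b$. The formulas for $G$ follow.

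In (c) we have $3q+d=2b+2$. A nonzero $\sigma\in M_{b-1}$ would give three independent elements of the kernel, such as $x\sigma\otimes y-y\sigma\otimes x$. So $M_{b-1}=0$ and $\dim M_b=d$. There is no relation of degree at most $b$, and there are $\gamma$ relations of degree $b+1$. This gives $G$, and $d+\gamma$ is even by Lemma 1.1(b). ∎

## 2. Smoothing a union of lines

Fix lines $L_1,\dots,L_d$, no three of them concurrent, with equations
$$l_i=y-\lambda_ix-\xi_iz,\qquad \lambda_1,\dots,\lambda_d\in k\text{ distinct}.$$
The nodes $p_{ij}=L_i\cap L_j$ lie off the line $z=0$. Let $\infty_i$ be the point of $L_i$ with $z=0$; note that $x$ does not vanish there.

Fix also positive integers $\ell_{ij}=\ell_{ji}$ for $i\neq j$, and let $\ell$ be their minimum. Set $V=k[[t]]$ and $K=k((t))$.

**2.1 Lemma.** *There is a form $f\in V[x,y,z]$ of degree $d$ with $f\equiv l_1\cdots l_d\pmod{t^\ell}$ such that the completed local ring of $\mathcal X=\operatorname{Proj}V[x,y,z]/(f)$ at each node $p_{ij}$ is $V[[u,w]]/(uw-t^{\ell_{ij}})$.*

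*Proof.* Over the power series ring $k[[c]]$ in variables $c_{ij}$, consider
$$l_1\cdots l_d+\sum_{i<j}c_{ij}\,z^2\prod_{m\ne i,j}l_m .$$
By the versal deformation of a node, the completed local ring at $p_{ij}$ is $k[[c]][[u,w]]/(uw-\delta_{ij})$. Up to a nonzero constant, the linear part of $\delta_{ij}$ is the value of the perturbation at $p_{ij}$. This is a nonzero multiple of $c_{ij}$, since the other terms of the sum vanish at $p_{ij}$.

So the $\delta_{ij}$ form a regular system of parameters of $k[[c]]$. Specialize $\delta_{ij}$ to $t^{\ell_{ij}}$. Every $c_{ij}$ then maps into $(t^\ell)$. ∎

In the rest of this section and in the proofs of Section 3, $f$ is this form and $R=K[x,y,z]/(f)$. The local ring of $\mathcal X$ at the generic point of $L_i$ is a discrete valuation ring with uniformizer $t$. Let $v_i$ be its valuation, applied to forms after dividing by a power of $z$. Since $l_1\cdots l_d\equiv 0$ modulo $(f,t^\ell)$, we have
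$$v_i(l_i)\ge\ell.\tag{2}$$

Suppose that $U\in R_\mu$ and $v_i(U)\ge a$. The *leading term of $U$ on $L_i$ at level $a$* is the restriction of $t^{-a}U$ to $L_i$. It is a rational section of $\mathcal O_{L_i}(\mu)$, and it vanishes exactly when $v_i(U)>a$.

**2.2 Lemma.** *The leading term of $U$ on $L_i$ at level $a$ is regular away from the nodes. If also $v_j(U)\ge a'$, then its order at $p_{ij}$ is at least $(a'-a)/\ell_{ij}$.*

*Proof.* At a point of $L_i$ other than a node, $\mathcal X$ is regular and $t$ is a prime element. So $t^{-a}U$ is regular there.

At $p_{ij}$ we work in the normal domain $V[[u,w]]/(uw-t^{\ell_{ij}})$. The only height one primes containing $t$ or $u$ are $(t,w)$ and $(t,u)$, which we may take to be the branches of $L_i$ and $L_j$. Then $u$ restricts to a local parameter on $L_i$, and $v_i(u)=0$, $v_j(u)=\ell_{ij}$.

For an integer $n<(a'-a)/\ell_{ij}$, the element $t^{-a}u^{-n}U$ has $v_i\ge0$ and $v_j>0$. By normality it lies in the ring, and indeed in its maximal ideal. So the leading term has order greater than $n$. ∎

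**2.3 Lemma.** *Let $W\subseteq R_\mu^m$ be a $K$-subspace. For each $i$, let $U^i_1,\dots,U^i_m$ be obtained from the standard coordinates by an invertible matrix over $k$, and fix integers $a^i_1,\dots,a^i_m$. Set*
$$\Lambda=\{\sigma\in W\mid v_i(U^i_\alpha(\sigma))\ge a^i_\alpha\text{ for all }i,\alpha\}.$$
*Then the tuples of leading terms of elements of $\Lambda$, taken at these levels, form a $k$-vector space of dimension $\dim_KW$.*

*Proof.* Let $\mathcal R=V[x,y,z]/(f)$. Its graded pieces are free over $V$, and $\mathcal R/t\mathcal R$ is reduced. Hence $\mathcal R_\mu$ consists of the $U\in R_\mu$ with $v_i(U)\ge0$ for all $i$.

It follows that $\Lambda$ lies between two multiples of $W\cap\mathcal R_\mu^m$ by powers of $t$. So $\Lambda$ is free of rank $\dim_KW$. The kernel of the map to leading terms is $t\Lambda$. ∎

## 3. Key technical results

The dimensions in Proposition 1.2 are upper semicontinuous in $f\neq0$. To bound them for general $f$, it is enough to bound them for one form over $K$.

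A *weighting* is a family of integers $n_{ij}=n_{ji}\ge0$ for $i\neq j$, that is, a loopless multigraph on $\{1,\dots,d\}$. We write $N_i=\sum_{j\ne i}n_{ij}$. We identify a graph with its weighting by zeros and ones. For odd $d$, let $Z$ be the cycle $1,2,\dots,d,1$.

**3.1 Theorem.** *Suppose that $q+d$ is odd and $q\ge d-1$. For general $f$ one has $M_{b-1}=0$, unless $p=2$, $d=3$ and $q\ge4$. In that case $\dim M_{b-1}\le1$.*

*Proof.* Put $r=(q-d+1)/2\ge0$ and $\mu=b-1-q=(q+d-3)/2$. Then
$$\mu-q=-r-1,\qquad \mu-(d-1)=r-1.$$

*Step 1: the smoothing.* Choose a weighting and integers $h_i$ as follows. Here $h>0$ is divisible by every $2n_{ij}+1$.

- Suppose that $rd$ is even. Take $r$ times a perfect matching if $d$ is even, and $\frac r2Z$ if $d$ is odd. Then every $N_i$ equals $r$. Set $h_i=h$ for all $i$.
- Suppose that $r$ and $d$ are odd, so that $q=2r+d-1$ is even. Add to $\frac{r-1}2Z$ the edges $\{1,2\}$ and $\{1,d\}$, and the edges $\{3,4\},\dots,\{d-2,d-1\}$ if $d\geq5$. Then $N_1=r+1$ and $N_i=r$ for $i>1$. Set $h_1=0$ and $h_i=h$ for $i>1$.

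Apply Lemma 2.1 with
$$\ell_{ij}=\frac{h_i+h_j}{n_{ij}+\frac12}.$$
In the first case $2h/\ell_{ij}\le r+\frac12$, and in the second $2h/\ell_{ij}\le 2n_{ij}+1\le r+2$. In both cases it follows that
$$2h<q\ell.\tag{3}$$

*Step 2: leading terms.* Because $q$ is a power of $p$, the forms $x^q,l_i^q,z^q$ are a basis for the span of $x^q,y^q,z^q$. In this basis an element $\sigma\in M_{b-1}$ is a relation
$$A_ix^q+Bl_i^q+C_iz^q=0\tag{4}$$
with coefficients in $R_\mu$. The coefficient $B$ does not depend on $i$, and
$$A_j=A_i+(\lambda_j-\lambda_i)^qB.\tag{5}$$
The pair $(A_i,B)$ determines $\sigma$, since $z$ is a nonzerodivisor on $R$. Apply Lemma 2.3 with the conditions
$$v_i(A_i)\ge h_i,\qquad v_i(B)\ge-h_i.$$
Denote the leading terms on $L_i$ by $\bar A_i$ and $\bar B_i$. By (5), we have $v_i(A_j)\ge-h_i$ for all $i$ and $j$.

By Lemma 2.2, the order of $\bar A_i$ at $p_{ij}$ is at least $-(h_i+h_j)/\ell_{ij}$, and hence at least $-n_{ij}$.

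By (2) and (3), we have $v_i(Bl_i^q)>h_i$. So (4) gives $v_i(C_i)\ge h_i$ and $\bar A_ix^q=-\bar C_iz^q$, where $\bar C_i$ is taken at level $h_i$. Since $\bar C_i$ is regular at $\infty_i$, the section $\bar A_i$ vanishes there to order at least $q$. Thus $\bar A_i$ is a regular section of a line bundle on $L_i$ of degree
$$\mu+N_i-q=N_i-r-1.$$

Next, Lemma 2.2 shows that the leading term of $A_j$ on $L_i$ at level $-h_i$ has order at least $n_{ij}+1$ at $p_{ij}$. If $h_i>0$, this leading term is $(\lambda_j-\lambda_i)^q\bar B_i$. In that case $\bar B_i$ is a regular section of a line bundle of degree
$$\mu-N_i-(d-1)=r-1-N_i.$$

Therefore $\bar A_i=\bar B_i=0$ whenever $N_i=r$ and $h_i>0$. This proves the theorem when $rd$ is even.

*Step 3: the remaining line.* Let $r$ and $d$ be odd. Only the leading terms on $L_1$ can be nonzero. Use the coordinate $x$ on $L_1$, with $z=1$, and let $x_j$ be the coordinate of $p_{1j}$. Since $N_1=r+1$, Step 2 gives
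$$\bar A_1=\kappa\prod_{j>1}(x-x_j)^{-n_{1j}}$$
for some $\kappa\in k$. It also shows that $\bar A_1+(\lambda_j-\lambda_1)^q\bar B_1$ has order at least $n_{1j}+1$ at $x_j$. Note that
$$\sum_{j>1}(n_{1j}+1)=r+d=\mu+2.$$
So $\kappa=0$ forces $\bar B_1=0$, and $\dim M_{b-1}\le1$. For $d=3$, the integer $r$ is odd exactly when $4$ divides $q$, so the case $d=3$ is finished.

Now let $d\ge5$. The differential
$$\bar B_1\prod_{j>1}(x-x_j)^{-n_{1j}-1}\,dx$$
is regular away from the points $x_j$, including at infinity. Its residue at $x_j$ is $-\kappa(\lambda_j-\lambda_1)^{-q}\rho_j$, where
$$\rho_j=\operatorname{Res}_{x=x_j}\ \prod_{m>1}(x-x_m)^{-2n_{1m}-1}\,dx.$$
The residue theorem gives
$$\kappa\sum_{j>1}(\lambda_j-\lambda_1)^{-q}\rho_j=0.$$

Since $n_{13}=0$, the pole at $x_3$ is simple, and so $\rho_3\ne0$. The $\rho_j$ depend only on the points $x_m$. Choose $L_2,\dots,L_d$ to be lines with general slopes through fixed distinct points of $L_1$. Then the sum is nonzero, and $\kappa=0$. ∎

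When $p$ and $d$ have the same parity, we apply the same method to two syzygy bundles at once.

**3.2 Theorem.** *Suppose that $q+d$ is even and $q\ge d$. For general $f$, the kernel of $M_b\otimes P_1\to M_{b+1}$ has dimension at most $1$.*

*Proof.* Put $r=(q-d)/2\ge0$ and $\nu=b-q=(q+d-2)/2$. Then $\nu-q=-r-1$ and $\nu-(d-1)=r$.

*Step 1: the smoothing.* Let $E$ be a matching with $\lfloor d/2\rfloor$ edges, contained in $Z$ if $d$ is odd. Define two weightings with $n^+=n^-+E$ by
$$n^-=rE\quad(d\text{ even}),\qquad n^-=\tfrac r2Z\quad(d\text{ odd},\ r\text{ even}),\qquad n^+=\tfrac{r+1}2Z\quad(d\text{ and }r\text{ odd}).$$
At most one vertex is missed by $E$. Consequently
$$\sum_i\big(|N_i^+-r-1|+|N_i^--r|\big)\le1.\tag{6}$$

Set $\ell_{ij}=H/n_{ij}^+$ if $\{i,j\}\in E$, and $\ell_{ij}=H/(n^+_{ij}+\frac12)$ otherwise. Here $H>0$ is chosen so that all $\ell_{ij}$ are integers and at least $3$. Then
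$$n_{ij}^\pm<\frac{H\pm1}{\ell_{ij}}<n_{ij}^\pm+1.\tag{7}$$
Also $H/\ell_{ij}\le r+1<q$. With $f$ as in Lemma 2.1, inequality (2) gives
$$v_i(l_i)>1,\qquad v_i(l_i^q)>H.\tag{8}$$

*Step 2: coordinates.* Fix $i$ and write $l=l_i$. An element $\sigma$ of the kernel is a tensor $\sum U_{\alpha\beta}\,\alpha^q\otimes\beta$, where $\alpha,\beta$ range over $\{x,l,z\}$. Its coefficients lie in $R_\nu$ and satisfy
$$\sum_\alpha U_{\alpha\beta}\,\alpha^q=0\quad\text{for each }\beta,\qquad\sum_\beta U_{\alpha\beta}\,\beta=0\quad\text{for each }\alpha.\tag{9}$$
The four coefficients with $\alpha,\beta\in\{x,l\}$ determine $\sigma$. Apply Lemma 2.3, imposing for each $i$ the conditions
$$v_i(U_{ll})\ge0,\qquad v_i(U_{lx})\ge1,\qquad v_i(U_{xl})\ge H,\qquad v_i(U_{xx})\ge H+1.$$
Bars will denote leading terms on $L_i$.

Let $T_{jj'}$ be the coefficient of $x^q\otimes x$ in $\sigma$ when we use the basis $x^q,l_j^q,z^q$ in the first factor and $x,l_{j'},z$ in the second. As in (5),
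$$T_{jj'}=U_{xx}+(\lambda_{j'}-\lambda_i)U_{xl}+(\lambda_j-\lambda_i)^qU_{lx}+(\lambda_j-\lambda_i)^q(\lambda_{j'}-\lambda_i)U_{ll}.$$

*Step 3: orders at the nodes.* Let $j\ne i$. The elements $T_{jj},T_{ji},T_{ij},T_{ii}$ have $v_i$ at least $0,1,H,H+1$, respectively. At these levels their leading terms are nonzero constant multiples of $\bar U_{ll},\bar U_{lx},\bar U_{xl},\bar U_{xx}$.

Exchanging $i$ and $j$, the same four elements have $v_j$ at least $H+1,H,1,0$. Lemma 2.2 and (7) now give the orders at $p_{ij}$ in the table below.

*Step 4: orders at infinity.* In each relation of (9) that we use, the term containing $l$ drops out by (8).

- The relation for $\beta=l$ gives $v_i(U_{zl})\ge H$ and $\bar U_{xl}x^q=-\bar U_{zl}z^q$.
- The relation for $\alpha=l$ gives $v_i(U_{lz})\ge1$ and $\bar U_{lx}x=-\bar U_{lz}z$.
- The relation for $\beta=x$ gives $v_i(U_{zx})\ge H+1$ and $\bar U_{xx}x^q=-\bar U_{zx}z^q$.
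- The relation for $\alpha=z$ then gives $v_i(U_{zz})\ge H+1$ and $\bar U_{zx}x=-\bar U_{zz}z$.

All these leading terms are regular at $\infty_i$. We obtain the following lower bounds on orders. The last column is the degree of the line bundle on $L_i$ of which the leading term is therefore a regular section.

| leading term | order at $p_{ij}$ | order at $\infty_i$ | degree |
|---|---|---|---|
| $\bar U_{ll}$ | $n^+_{ij}+1$ | $0$ | $r-N_i^+$ |
| $\bar U_{xx}$ | $-n^+_{ij}$ | $q+1$ | $N_i^+-r-2$ |
| $\bar U_{lx}$ | $n^-_{ij}+1$ | $1$ | $r-1-N_i^-$ |
| $\bar U_{xl}$ | $-n^-_{ij}$ | $q$ | $N_i^--r-1$ |

The first two rows contribute at most $|N_i^+-r-1|$ dimensions, and the last two at most $|N_i^--r|$. The theorem follows from (6) and Lemma 2.3. ∎

## 4. Application to Frobenius powers

We return to forms over $k$.

### Part 1: Large powers

**4.1 Proof of Theorem A for $q\geq d-1$.** A general $f$ defines a smooth curve. Unless $(p,d)=(2,3)$ and $q\ge4$, Theorems 3.1 and 3.2 and Proposition 1.2 give the stated $F_2$. Lemma 1.1 then gives $F_3$ and $\phi$.

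The resolution is minimal because $2b>3q$, except when $p=d=2$. In that case $\phi$ is a $2\times2$ alternating matrix whose Pfaffian is a unit times $f$, so $M$ is free over $R$.

Now let $(p,d)=(2,3)$ and $q\ge4$, so that $b-1=3q/2$. After a linear change of coordinates, which preserves $\mathfrak m^{[q]}$, a smooth cubic has the Hesse form $f=x^3+y^3+z^3+\lambda xyz$. In characteristic two,
$$(x^2+\lambda yz)x^4+(y^2+\lambda xz)y^4+(z^2+\lambda xy)z^4=(x^3+y^3+z^3)f.$$
Raising this identity to the power $q/4$ shows that $M_{b-1}\ne0$. By semicontinuity the same holds for every cubic. Theorem 3.1, Proposition 1.2(b) and Lemma 1.1 now give the second exception.

Finally, intersect the open sets over all $q$. ∎

### Part 2: Small powers

The conic $xy-z^2$ underlies the examples of [BC97] and [Cam23]. Using the whole pencil spanned by $xy$ and $z^2$ removes any condition on the characteristic.

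**4.2 Lemma.** *Let $\Theta=P/(x^m,y^m,z^{m'})$ with $m,m'\geq1$, and let $g$ be a general binary form of degree $D\geq0$. Multiplication by $g(xy,z^2)$ is injective on $\Theta_i$ whenever $2i+2D\le2m+m'-3$.*

*Proof.* First consider $k[u,v]/(u^{a},v^{a'})$ in a degree $j$ with $2j+D\le a+a'-2$. The monomial $u^\alpha v^{\alpha'}$ acts injectively in this degree if
$$\alpha\le\max(0,a-1-j)\quad\text{and}\quad\alpha'\le\max(0,a'-1-j).$$
Such a monomial of degree $D$ exists, so a general $g$ also acts injectively.

Put $u=xy$ and $v=z^2$. Over $k[u]$, the ring $k[x,y]/(x^m,y^m)$ is the direct sum of the cyclic modules generated by $1$ and by the powers of $x$ and of $y$. In each of them the lowest and highest degrees add up to $2m-2$. Over $k[v]$, the ring $k[z]/(z^{m'})$ is the sum of the cyclic modules generated by $1$ and $z$. The corresponding sums are $m'-1$ if $m'$ is odd, and $m'-2$ and $m'$ if $m'$ is even.

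So $\Theta$ is a direct sum of modules $k[u,v]/(u^a,v^{a'})$. In each, the lowest and highest degrees $i_0,i_1$ have a sum that is at least the largest even integer not exceeding $2m+m'-3$. By the first paragraph, $g$ is injective on such a summand in degree $i$ whenever $2i+2D\le i_0+i_1$. ∎

We parametrize Artinian Gorenstein ideals by their Macaulay inverse polynomials. The lemma has the following consequence.

(†) *Suppose that $e_1,e_2,e_3>c\geq0$ are not all equal to $c+1$. Then a general Gorenstein ideal $I$ of socle degree $2c$ containing $x^{e_1},y^{e_2},z^{e_3}$ has $I_c=0$.*

Indeed, assume that $e_3\ge c+2$. Take $m=c+1$, take $m'\in\{c+1,c+2\}$ odd, and set $2D=m'-1$. Then $\big((x^m,y^m,z^{m'}):g(xy,z^2)\big)$ is such an ideal with $I_c=0$, and the condition is open.

**4.3 Theorem.** *Let $q\le d-2$, and let $f$ be general. Then $f$ is link-$q$-compressed. The minimal resolution of $R/\mathfrak m^{[q]}$ is $(*)$, with $F_3=F_2^*(-3q-d)$ and $F_2=R(-2q)^3\oplus F$, where*
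$$F=\begin{cases}R(-d)&\text{if }s<0,\\ R(-b)^{3q-d}&\text{if $s\ge0$ is even,}\\ R(-b)^{(3q-d)/2}\oplus R(-b-1)^\gamma&\text{if $s\geq0$ is odd.}\end{cases}$$
*In the last case $\gamma\in\{0,1\}$ is such that $F$ has odd rank.*

*Proof.* If $s<0$, then $J=P$ and $d\ge2q$, and the result follows from (1) and Lemma 1.1.

Let $s\ge0$ and put $a=\lfloor s/2\rfloor=b-d-1$. Note that $q\ge a+3$ and $b\ge2q$. As $f$ varies, $J$ runs through all Gorenstein ideals of socle degree $s$ that contain $\mathfrak m^{[q]}$.

Suppose that $J_a=0$. By the self-duality of the resolution of $P/J$, generators of degree $j$ correspond to relations of degree $s+3-j$. So if $s$ is even, $J$ is generated by $2a+3=3q-d$ forms of degree $a+1$. If $s$ is odd, it is generated by $a+2=(3q-d)/2$ forms of degree $a+1$ and $\gamma$ forms of degree $a+2$, where $\gamma$ is the number of linear relations on $J_{a+1}$.

In either case $\mathfrak m^{[q]}\subseteq\mathfrak mJ$, and by (1) the module $M$ vanishes below degree $2q$. Thus the Koszul relations and the minimal generators of $J$ together generate $M$ minimally. Lemma 1.1 gives the resolution and the parity of $\gamma$.

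It remains to find one $J$ with $J_a=0$, and with $\gamma\le1$ if $s$ is odd. For even $s$, use (†).

For odd $s$, put $c=\lfloor a/2\rfloor$ and $(u,v,w)=(x^2,y^2,z^2)$. Let $I\subset k[u,v,w]$ be a general Gorenstein ideal of socle degree $2c$ containing $u^{c+1},v^{c+2},w^{c+1}$, graded in the variables $u,v,w$. By (†) we have $I_c=0$. If $c>0$, then $(I:uv)$ is a general Gorenstein ideal of socle degree $2c-2$ containing $u^c,v^{c+1},w^{c+1}$. Hence also $(I:uv)_{c-1}=0$.

If $a=2c+1$, take $J=IP$. It is Gorenstein of socle degree $4c+3=s$, it contains $\mathfrak m^{[q]}$, and it is generated in degree $2c+2=a+1$. So $\gamma=0$.

If $a=2c$, take $J=(IP:xy)$. It has socle degree $4c+1=s$ and contains $x^{2c+1},y^{2c+3},z^{2c+2}$, hence $\mathfrak m^{[q]}$. Sorting monomials by the parities of their exponents gives
$$J=\bigoplus_{\epsilon\in\{0,1\}^3}x^{\epsilon_1}y^{\epsilon_2}z^{\epsilon_3}\,(I:u^{\epsilon_1}v^{\epsilon_2}).$$
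Therefore $J_a=0$ and $J_{a+1}=x(I:u)_c\oplus y(I:v)_c$. A linear relation that is homogeneous for the parity grading has one of two forms.

- It is $x\cdot xh+y\cdot yh'=0$. Then $h=vh''$ with $h''\in(I:uv)_{c-1}=0$, so the relation is trivial.
- It is $y\cdot xh-x\cdot yh=0$ with $h\in(I:(u,v))_c$. This space is dual to the degree $c$ part of $k[u,v,w]/(I,u,v)$, which has dimension one.

So $\gamma=1$. ∎

For $q=d-2$ one has $b=2q$, and Theorem 4.3 agrees with the table in Theorem A. This completes the proof of Theorem A. For $q<d-2$ one has $2q<b$, so that table cannot occur.

### Part 3: Hilbert–Kunz function and socle

**4.4 Proof of Theorem B.** The first assertion follows from 4.1, Theorem 4.3 and the criterion $M_{b-1}=0$ of Section 1.

Write the degrees of the generators of $F_2$ as $c-\varepsilon$, where $c=(3q+d)/2$. By Lemma 1.1, the Hilbert series of $R/\mathfrak m^{[q]}$ is
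$$\frac{(1-t^d)(1-3t^q)+\sum_\varepsilon(t^{c-\varepsilon}-t^{c+\varepsilon})}{(1-t)^3}.$$
In every case of Theorem A we have $\sum\varepsilon=d$. Letting $t\to1$ gives
$$HK(q)=\tfrac34dq^2-\tfrac1{12}d^3+\tfrac13\sum\varepsilon^3.$$
The last sum is $d/4$ if $p+d$ is odd and $d$ if $p+d$ is even. This proves the formula for $HK(q)$. For the exceptional cubics the sum is $15/4$, and we recover Monsky's value $\frac94q^2-1$.

The socle, shifted by $3$, is
$$\operatorname{Tor}_3^P(R/\mathfrak m^{[q]},k)\cong\ker\big(\operatorname{Tor}_1^P(M,k)\to\operatorname{Tor}_1^P(R(-q)^3,k)\big).$$
The target lies in degree $q+d$. For $q>d$ the source lies in degrees at least $b+1>q+d$, so the map is zero. The socle degrees are therefore the degrees of the generators of $G^*(-3q-d)$, lowered by $3$. The regularity is the largest of them. ∎

### Part 4: General versus very general

**4.5 Proof of Theorem C.** Put $D=d/2$ and $\Theta=P/\mathfrak m^{[q]}$. We may assume that $q_0>d$. Since $s$ is even and the socle of $\Theta$ lies in its top degree, the forms that are not link-$q$-compressed make up the zero set $Y_q$ of
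$$\det\big(f\colon\Theta_{s/2}\to\Theta_{s/2+d}\big).$$

Suppose that $Y=\bigcup_{q\ge q_0}Y_q$ is not dense. It then lies in a hypersurface, and every component of every $Y_q$ is a component of that hypersurface. So $Y$ is the union of finitely many $Y_q$, and in particular it is closed.

Let $m=(q+1)/2$, which is prime to $p$. For distinct $m$th roots of unity $\zeta_1,\dots,\zeta_D$, set
$$f=\prod_{i=1}^D(xy-\zeta_iz^2),\qquad h=x^{q-m}\,\frac{(xy)^m-z^{2m}}{f}.$$
Then $fh\in\mathfrak m^{[q]}$. On the other hand $h\notin\mathfrak m^{[q]}$, because $h$ involves the monomial $x^{q-D}y^{m-D}$. Since $d\ge4$, we have $\deg h=q+m-d\le s/2$. Hence $f\in Y_q$.

As $q$ grows, the tuples $(\zeta_1,\dots,\zeta_D)$ become Zariski dense in $k^D$. So the closed cone $Y$ contains the vector space of all forms $g(xy,z^2)$. Being irreducible, this space lies in a single $Y_q$. That contradicts Lemma 4.2. ∎

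## 5. More variables

In this section $P=k[x_1,\dots,x_n]$.

Part 1 of Theorem D follows from the proof of Lemma 4.2, with $u=x_1x_2$ and $v=x_3x_4$. In every summand of $P/\mathfrak m^{[q]}$ over $k[u,v]$, the lowest and highest degrees add up to $4(q-1)$. So a general $g(x_1x_2,x_3x_4)$ is link-$q$-compressed.

For part 2 we use a theorem of Murai. A simplicial complex is *strongly edge decomposable* if it is $\{\emptyset\}$ or the boundary of a simplex, or if it is pure and has an edge $ij$ such that

- $\operatorname{lk}(i)\cap\operatorname{lk}(j)=\operatorname{lk}(ij)$, and
- the link and the contraction of $ij$ are strongly edge decomposable.

By [Mur10, Corollary 3.5], over any infinite field the Stanley–Reisner ring of such a complex is Cohen–Macaulay, and a general Artinian reduction has the strong Lefschetz property.

**5.1 Lemma.** *The barycentric subdivision of the boundary of a simplex or of a cross-polytope is strongly edge decomposable.*

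*Proof.* The property is preserved by the join with the boundary of a simplex, by induction on the number of vertices. Indeed, if both factors are boundaries of simplices, contract an edge that joins them. Otherwise contract the given edge of the first factor. In particular, the boundary of a cross-polytope has the property.

Next, if a complex and the link of a face $F$ have the property, so does the stellar subdivision at $F$. To see this, contract the edge from the new vertex to some $v\in F$. This restores the complex, and the link of the edge is $\partial(F\setminus v)*\operatorname{lk}F$.

Finally, the barycentric subdivision is obtained by stellar subdivisions at the faces in order of decreasing dimension. When $F$ is reached, its link is the barycentric subdivision of its original link. The result follows by induction on the dimension. ∎

**5.2 Proof of Theorem D, part 2.** Let $N=n-2$. Set $D=1$ if $n$ is even and $D=2$ if $n$ is odd, and put $c=nD/2$. Let
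$$S=\bigoplus_{j\geq0}H^0\big((\mathbb P^1)^N,\mathcal O(Dj,\dots,Dj)\big).$$
This is the toric ring of the cube $[0,1]^N$ or $[-1,1]^N$. It has dimension $n-1$ and multiplicity $D^NN!$.

*Step 1.* Cut $[0,1]^N$ by the hyperplanes $t_i=t_j$, and cut $[-1,1]^N$ by the hyperplanes $t_i=0$ and $t_i=\pm t_j$. These triangulations are regular and unimodular, so $S$ has a Gröbner degeneration to the corresponding Stanley–Reisner ring [Stu96, Chapter 8].

The first triangulation is a twofold cone over the barycentric subdivision of the boundary of an $(N-1)$-simplex. The second is a cone over that of an $N$-dimensional cross-polytope. Their Artinian reductions have odd socle degree, namely $\delta=N-1$ and $\delta=N$ respectively.

By Lemma 5.1 and Murai's theorem, $n$ general linear forms generate the Stanley–Reisner ring in degree $(\delta+1)/2$. By semicontinuity the same holds in $S$. Since $D(\delta+1)/2=c-1$, we obtain $g_1,\dots,g_n\in S_1$ whose ideal contains all forms of multidegree $(c-1,\dots,c-1)$.

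*Step 2.* A monomial of degree $qc-1$ in two variables is divisible by the $q$th power of a monomial of degree $c-1$. So $(g_1^q,\dots,g_n^q)$ contains all forms of multidegree $(qc-1,\dots,qc-1)$.

Make $S$ a finite $P$-module by $x_i\mapsto g_i$. Then $S/\mathfrak m^{[q]}S$ vanishes in degrees at least $nq/2$. The annihilator of $S$ is generated by an irreducible form $f_0$, whose degree divides $D^NN!$ and hence divides $d$.

*Step 3.* Call a finite graded $P$-module $Q$ *good* if there is a constant $C$ such that, for all $q$, the quotient $Q/\mathfrak m^{[q]}Q$ vanishes in degrees at least $nq/2+C$. Shifts, quotients and extensions of good modules are good.

We claim that every module supported on $V(f_0)$ is good. By a prime filtration it suffices to treat $P/\mathfrak p$ with $f_0\in\mathfrak p$, and we use induction on the dimension. Since $S/\mathfrak pS$ has positive rank over $P/\mathfrak p$, there is a nonzero homogeneous map $S\to P/\mathfrak p$. Its image is good by Step 2, and its cokernel is good by induction. This proves the claim.

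In particular $P/(f)$ is good when $f$ is the power of $f_0$ of degree $d$. By semicontinuity, the same constant $C$ works for a very general $f$ of degree $d$.

*Step 4.* For such an $f$, multiplication by $f$ on $P/\mathfrak m^{[q]}$ is surjective onto all degrees at least $nq/2+C$. By duality it has maximal rank outside a bounded number of degrees near $nq/2$. In each of those degrees the cokernel is a quotient of $R_j$, which has dimension $O(q^{n-2})$.

So $HK(q)$ exceeds the lower bound of [BC97, Theorem 2] by $O(q^{n-2})$, and therefore $e_{HK}(R)=d\beta_n$. The same theorem gives $\operatorname{reg}(R/\mathfrak m^{[q]})\ge\lfloor(n(q-1)+d-1)/2\rfloor$ for large $q$, which completes the proof. ∎

## 6. Examples

**6.1 Example.** For $p=5$ and $d=3$, Theorem A gives $F_2=R(-8)^3\oplus R(-9)$ at $q=5$ and $F_2=R(-38)^3\oplus R(-39)$ at $q=25$. These agree with the tables computed for $xy^2+yz^2+zx^2$ in [MRR, Example 6.1], which lies outside the range of the main theorem there.

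For $p=3$, $d=5$ and $q=9$, we get
$$F_2=R(-15)^5\oplus R(-16),\qquad F_3=R(-16)\oplus R(-17)^5,\qquad HK(9)=295.$$
The matrix $\phi$ is a $5\times5$ alternating matrix of quadrics, bordered by a row and a column of linear forms.

**6.2 Example.** The first case that needs the residue argument is $p=2$, $d=7$, $q=8$. Here $r=1$, and there is no perfect matching on seven vertices. The weighting has the edges $\{1,2\},\{1,7\},\{3,4\},\{5,6\}$. We obtain $F_2=R(-15)^{14}$, with $\phi$ a $14\times14$ alternating matrix of linear forms.

For $d=3$ the argument breaks down because every other vertex is joined to vertex $1$, so there is no simple pole. By 4.1, the conclusion fails there as well.

## References

[Bak08] M. Baker, *Specialization of linear systems from curves to graphs*, Algebra Number Theory 2 (2008), 613–653.

[BC97] R.-O. Buchweitz and Q. Chen, *Hilbert–Kunz functions of cubic curves and surfaces*, J. Algebra 197 (1997), 246–267.

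[Bea00] A. Beauville, *Determinantal hypersurfaces*, Michigan Math. J. 48 (2000), 39–64.

[Cam23] H. Camphire, *Determining the Betti numbers of $R/(x^{p^e},y^{p^e},z^{p^e})$ for most even degree hypersurfaces in odd characteristic*, Ph.D. thesis, George Mason University, 2023; arXiv:2310.11619.

[Eis80] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980), 35–64.

[FL] G. Farkas and E. Larson, *The minimal resolution property for points on general curves*, arXiv:2209.11308.

[HK87] J. Herzog and M. Kühl, *Maximal Cohen–Macaulay modules over Gorenstein rings and Bourbaki-sequences*, Adv. Stud. Pure Math. 11 (1987), 65–92.

[KRV12] A. R. Kustin, H. Rahmati and A. Vraciu, *The resolution of the bracket powers of the maximal ideal in a diagonal hypersurface ring*, J. Algebra 369 (2012), 256–321.

[KU09] A. R. Kustin and B. Ulrich, *Socle degrees, resolutions, and Frobenius powers*, J. Algebra 322 (2009), 25–41.

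[Mon97] P. Monsky, *The Hilbert–Kunz function of a characteristic 2 cubic*, J. Algebra 197 (1997), 268–277.

[MRR] C. Miller, H. Rahmati and R. R.G., *Betti numbers of the Frobenius powers of the maximal ideal over general hypersurfaces*, arXiv:1910.07565.

[Mur10] S. Murai, *Algebraic shifting of strongly edge decomposable spheres*, J. Combin. Theory Ser. A 117 (2010), 1–16; arXiv:0709.4518.

[Stu96] B. Sturmfels, *Gröbner bases and convex polytopes*, University Lecture Series 8, Amer. Math. Soc., 1996.
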